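\documentclass[amsmath,amssymb,aps,prb]{revtex4-2}
\usepackage{amsthm}
\usepackage{braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{Gapped chaos and cat modes in the dissipative fully-connected Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the thermodynamic limit of the Floquet Liouvillian spectrum of the fully-connected Ising model with collective decay, for every analytic periodic drive whose semiclassical map is structurally stable. Without a longitudinal field, the limit consists of the classical Ruelle--Pollicott resonances and an additional ladder of Schr\"odinger-cat modes. The gap stays open if and only if the semiclassical map has a single attractor and this attractor is mixing. With a strong static longitudinal field, we prove that an open set of drives is both chaotic and gapped. In this phase the response becomes periodic within $O(\ln N)$ periods, and its limit is the average over the strange attractor. For smooth ensembles of initial directions, the semiclassical prediction is then exact uniformly in time.
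\end{abstract}

\maketitle

\section{Introduction}

A periodically driven collective spin with dissipation has two descriptions that seem to disagree. For infinitely many spins it obeys nonlinear equations, which can be chaotic. For a finite number $N$ it obeys a linear Lindblad equation, whose solutions settle into a periodic state. The Floquet Liouvillian spectrum governs the passage from one behavior to the other.

Ni \emph{et al.}~\cite{Ni} studied this question numerically in the fully-connected Ising model. They extrapolated a nonzero gap for both weak and strong driving, and concluded that the semiclassical approach fails in the chaotic regime. Carollo and Lesanovsky~\cite{CL} then proved that the mean-field equations are exact as $N\to\infty$ at any fixed time. Fan, Fal'ko and Li~\cite{Fan} examined numerically how long the agreement lasts. Haga~\cite{Haga} gave numerical and heuristic evidence that a chaotic phase, called a time glass, keeps a gap equal to the classical mixing rate.

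There is related work on other models. Braun~\cite{Braun} compared quantum and classical traces for a dissipative kicked top. Nonnenmacher~\cite{Non} proved spectral convergence for torus maps with a noise that is held fixed in the classical limit. For particles, Lindblad evolution has been compared with Fokker--Planck evolution over long but finite times~\cite{HRR}. These results do not decide whether the gap of a collective spin survives. The gap concerns infinite times, and the noise of a collective spin is degenerate and vanishes with $1/N$.

Here we prove that a chaotic phase with an open gap exists. It occurs for every nonzero coupling and every dissipation rate, once a large static longitudinal field is added (Corollary~\ref{cor:chaos}). The proof rests on the complete limiting spectrum, which we find whenever the semiclassical map is structurally stable (Theorem~\ref{thm:spec}). In the model of Ref.~\cite{Ni} this spectrum is larger than the classical one, because coherences between the two poles of the Bloch sphere decay at a finite rate. Slow decoherence of such cat states is known in pure superradiance~\cite{BBH}. We identify the ones that survive the interaction and the drive, and compute their eigenvalues. We also obtain a necessary and sufficient condition for an open gap (Theorem~\ref{thm:gap}).

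Section~\ref{sec:model} defines the model. Section~\ref{sec:semi} constructs the chaotic drives. Section~\ref{sec:finite} treats periodicity and decoherence at finite $N$. The spectrum is derived in Sec.~\ref{sec:spec}, and Sec.~\ref{sec:con} concludes.

\section{The model}
\label{sec:model}

Let $S_a=\frac12\sum_j\sigma_j^a$ and $J_a=2S_a/N$ for $a=x,y,z$. We work in the symmetric subspace, spanned by the Dicke states $\ket M$ with $|M|\le N/2$. The Hamiltonian and the Lindblad equation are
\begin{align}
H(t)&=-NgJ_x^2+NhJ_x+N\Gamma(t)J_z,\\
\dot\rho=\cL_t\rho&=-i[H,\rho]+\frac{\gamma}{N}\big(2S_-\rho S_+-\{S_+S_-,\rho\}\big).
\end{align}
The constants $g\ne0$, $\gamma>0$ and $h$ are fixed. The drive $\Gamma\not\equiv0$ is real analytic, with period $T$ and mean $\Gamma_0$. The model of Ref.~\cite{Ni} has $h=0$ and $\Gamma=\Gamma_0+A\sin\omega_0t$.

Let $\Phi$ be the evolution over one period. Its eigenvalues $z_j=e^{\lambda_jT}$, the multipliers, are counted with algebraic multiplicity and ordered as $1=z_0\ge|z_1|\ge\cdots$. The Floquet Liouvillian gap is
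\begin{equation}
\Delta_N=-T^{-1}\ln|z_1|.
\end{equation}
Constants $C,c>0$ are independent of $N$. Unless stated otherwise, the norm of a map on matrices is the one induced by the Hilbert--Schmidt norm.

\section{Chaotic dynamics in the semiclassical limit}
\label{sec:semi}

The semiclassical equation on the unit sphere is
\begin{equation}\label{mf}
\dot m=B(m,t)\times m,\qquad B=(2h-4gm_x-\gamma m_y,\ \gamma m_x,\ 2\Gamma).
\end{equation}
Its divergence is $2\gamma m_z$. We write $R_a=(e_a\times m)\cdot\nabla$ for the rotation generators, so that the vector field is $V_t=\sum_aB_aR_a$. Let $f_t$ be its flow from time $0$ to $t$, and let $\cT_tu=u\circ f_t$. The stroboscopic map is $f=f_T$, and $\cT=\cT_T$. Integrals over the sphere use the normalized area.

\subsection{Attractors and resonances}

We call $f$ \emph{structurally stable} if it satisfies Axiom A and strong transversality. This open condition is equivalent to $C^1$ structural stability~\cite{Mane}. It allows both periodic and strange attractors.

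Such a map has finitely many attractors, and each splits into mixing components that $f$ permutes cyclically. Let $p$ be the total number of components. For example, a stable orbit of period two contributes $2$. By the theorem of Ruelle and Bowen~\cite{Ruelle}, the basins $O_1,\dots,O_p$ of the components, under a suitable iterate $f^q$, cover the sphere up to a null set. Moreover, for smooth $u$ and $v$,
\begin{equation}\label{srb}
\lim_{n\to\infty}\int v\,(u\circ f^{qn})=\sum_{i=1}^p\nu_i(u)\int_{O_i}v .
\end{equation}
Here $\nu_i$ is the Sinai--Ruelle--Bowen (SRB) measure of the $i$th component. It gives the time averages for almost every point of $O_i$.

Let $H^k$ denote the Sobolev spaces and $\Psi^\sigma$ the pseudodifferential operators of order $\sigma$. We say that $Y=O(\epsilon)$ in $\Psi^\sigma$ if $Y/\epsilon$ stays in a bounded subset of $\Psi^\sigma$. Appendix~\ref{app:space} proves the following lemma by the method of Faure, Roy and Sj\"ostrand~\cite{FRS}.

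\begin{lemma}\label{lem:space}
Let $f$ be structurally stable and $r>0$. There is a Hilbert space $\cH$, with norm $\|Wu\|_{L^2}$ for an invertible operator $W$, such that $H^k\subset\cH\subset H^{-k}$ for some $k$. Smooth functions are dense in $\cH$ and in its dual, and:

(a) On $\cH$, $\cT$ is a finite-rank operator plus an operator of norm less than $r$.

(b) If $Y=O(\epsilon)$ in $\Psi^{1/2}$, then $\|WYW^{-1}-Y\|_{L^2\to L^2}=O(\epsilon)$.

(c) Near an attracting fixed point, $\cH$ embeds continuously in $C^1$.
\end{lemma}

The eigenvalues of $\cT$ on $\cH$ with $|z|>r$ are the \emph{Ruelle--Pollicott resonances}. They are the poles of $\sum_nz^{-n-1}\cT^n$, continued as a map from smooth functions to distributions. Hence they and their multiplicities do not depend on $\cH$. By Eq.~\eqref{srb}, no resonance lies outside the unit circle, and those on it have no Jordan blocks. Their total multiplicity is the rank of the right side of Eq.~\eqref{srb}, which is $p$.

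\subsection{Drives with a strange attractor}

Plykin~\cite{Plykin} found an orientation-preserving, structurally stable diffeomorphism of the sphere whose nonwandering set consists of four sources and one mixing hyperbolic strange attractor. We may pass to an iterate that fixes the sources. We call any diffeomorphism with these properties a \emph{Plykin map}. Such maps form a $C^1$-open set and have $p=1$. Almost every orbit tends to the attractor and has a positive Lyapunov exponent.

\begin{theorem}\label{thm:plykin}
For every $g\neq0$ and $\gamma>0$ there is an $h_0>0$ with the following property. For each $h\ge h_0$ there are a period $T$ and a set of drives for which $f$ is a Plykin map. This set is open in the uniform norm and contains trigonometric polynomials.
\end{theorem}

The generation of vector fields from spherical harmonics in the proof follows Agrachev and Sarychev~\cite{AS}. In addition we must deal with a drift that cannot be reversed and with a single control.

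\begin{proof}
Let $V$ be the field \eqref{mf} with $h=\Gamma=0$. It is the sum of the Hamiltonian field of a degree-two harmonic and the gradient field $-\gamma\nabla m_z$. Let $\mathcal S$ be the $C^\infty$ closure of the semigroup generated by all rotations and the maps $e^{tV}$, $t\ge0$.

By the Trotter formula, the fields whose forward flows lie in $\mathcal S$ form a closed convex cone. This cone is rotation invariant. By the commutator formula, its largest linear subspace $\mathfrak g$ is a Lie algebra. The tetrahedral rotation group has no invariant harmonic of degree one or two. The twelve images of $V$ under this group therefore sum to zero, which shows that $V\in\mathfrak g$. The two parts of $V$ lie in inequivalent irreducible representations of $SO(3)$, so $\mathfrak g$ contains both representations. It also contains the $R_a$.

We complexify and put $w=m_x+im_y$. Let $X_u$ be the Hamiltonian field of $u$. For $\ell\ge1$,
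\begin{equation}
\{wm_z,w^\ell\}\propto w^{\ell+1},\qquad
\operatorname{div}[X_{w^\ell},\nabla m_z]=-2X_{w^\ell}(m_z)\propto w^\ell ,
\end{equation}
with nonzero constants. The rotations of $w^\ell$ span the harmonics of degree $\ell$. By the first identity, $\mathfrak g$ contains all Hamiltonian fields. By the second, it then contains all gradient fields, and hence all smooth fields. Every orientation-preserving diffeomorphism of the sphere is isotopic to the identity, so it is a limit of products of flows and lies in $\mathcal S$.

By openness, some Plykin map is a finite product of maps $e^{tV}$ with $t\ge0$ and of rotations about the $x$ and $z$ axes. We now replace these factors in three steps, each accurate enough that the product remains a Plykin map.

First, an $x$ rotation by $\alpha\in[0,2\pi]$ is approximated by the flow of $V+2hR_x$ for a time $\alpha/2h$. This works for all $h\ge h_0$, and we fix such an $h$. Second, $e^{tV}$ is approximated by alternating short flows of $V+2hR_x$ and $V-2hR_x$. The latter field is the former conjugated by a $z$ rotation through $\pi$. Third, each $z$ rotation is approximated by a short, strong pulse of $\Gamma$.

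Thus a piecewise constant $\Gamma$ yields a Plykin map. At fixed $T$, the map $f$ depends continuously in $C^1$ on $\Gamma\in L^1(0,T)$, and trigonometric polynomials are dense in $L^1$.
\end{proof}

\section{Periodic behavior and decoherence at finite $N$}
\label{sec:finite}

This section needs no assumption on $f$. We begin with a property that was conjectured in Ref.~\cite{Ni}.

\begin{proposition}\label{prop:finite}
For every $N\ge2$, $\Delta_N>0$. In particular, $\Phi$ has a unique fixed state $\rho_N$.
\end{proposition}

\begin{proof}
Let $E_t$ be the propagator generated by $-iH-\gamma S_+S_-/N$. The Dyson series in the jumps gives Kraus operators for $\Phi$. They are $E_T$ times time-ordered products of the operators $E_t^{-1}S_-E_t$. By analyticity in the times, their span is $E_T$ times the whole unital algebra generated by these operators.

Suppose this algebra has a proper nonzero invariant subspace. Its image under $E_t$ is invariant under the Jordan block $S_-$. It therefore equals $\operatorname{span}\{\ket M:M\le M_0\}$, with $M_0$ independent of $t$, and so it is invariant under $H(t)$. This is impossible, because $\braket{M+2|H|M}\ne0$.

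By Burnside's theorem, the Kraus operators span all matrices. Then $\Phi$ dominates a positive multiple of the completely depolarizing channel, and it strictly contracts the trace distance.
\end{proof}

\subsection{Surviving coherences}

Let $\ket m$ be the spin coherent state in the direction $m$. Let $\Sigma\subset S^2\times S^2$ be the diagonal, together with the two points $(\pm e_z,\mp e_z)$ if $h=0$. We write $\delta(m,m')$ for the distance from $(m,m')$ to $\Sigma$.

\begin{lemma}\label{lem:dec}
$\ \|\Phi(\ket m\!\bra{m'})\|_1\le Ce^{-cN\delta(m,m')^2}$.
\end{lemma}

\begin{proof}
The idea is that a coherence is lost when the two trajectories radiate different fields. Put $L=\sqrt{2\gamma/N}\,S_-$ and $G=-iH-L^\dagger L/2$. Let $\alpha(t)=\sqrt{\gamma N/2}\,(m_x-im_y)(t)$ along the trajectory of $m$, and define $\alpha'(t)$ from $m'$ in the same way.

\emph{Step 1: a positivity bound.} For a continuous complex function $\eta(t)$, define on two copies of the Hilbert space
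\[
\tilde L=\operatorname{diag}(L+\eta,\ L-\eta),\qquad
\tilde G=\operatorname{diag}(G+\bar\eta L,\ G-\bar\eta L)+|\eta|^2/2 .
\]
The equation $\dot\varrho=\tilde L\varrho\tilde L^\dagger+\tilde G\varrho+\varrho\tilde G^\dagger$ preserves positivity. Its off-diagonal block evolves by $\cL_t$. Its diagonal blocks obey
\begin{equation}
\dot\rho_\pm=\cL_t\rho_\pm\pm2(\bar\eta L\rho_\pm+\eta\rho_\pm L^\dagger)+2|\eta|^2\rho_\pm .
\end{equation}
Starting from the vector $\ket m\oplus\ket{m'}$, we obtain
\begin{equation}\label{cs}
\|\Phi(\ket m\!\bra{m'})\|_1^2\le\Tr\rho_+(T)\,\Tr\rho_-(T).
\end{equation}

\emph{Step 2: the diagonal blocks.} We bound an exponential moment of the excitation number, as is done for mean-field Bose gases. Put
\[
\hat n=N/2-m(t)\cdot S,\qquad s_a=\big(S_a-Nm_a(t)/2\big)/\sqrt N,\qquad l=L-\alpha=\sqrt{2\gamma}\,(s_x-is_y).
\]
In the eigenbasis of $\hat n$, each $s_a$ is tridiagonal, with entries $O(\sqrt{n+1})$ in row $n$. Expanding around the trajectory gives the exact identity
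\begin{equation}
\cL_t\rho=-i[B(m(t),t)\cdot S-4gs_x^2,\rho]+l\rho l^\dagger-\tfrac12\{l^\dagger l,\rho\}.
\end{equation}
Equation~\eqref{mf} implies $\partial_t\hat n+i[B\cdot S,\hat n]=0$.

Let $\sigma=\rho_+\exp[-\int_0^t(4\operatorname{Re}\bar\eta\alpha+2|\eta|^2)]$ and $E=e^{\theta(t)\hat n}$ with $0<\theta\le1$. Then $\frac{d}{dt}\Tr(E\sigma)=\Tr[(\dot\theta\hat nE+Y)\sigma]$, where
\[
Y=-4ig[s_x^2,E]+\tfrac12\big(l^\dagger[E,l]+[l^\dagger,E]l\big)+2(\bar\eta El+\eta l^\dagger E).
\]
The Hermitian matrix $E^{-1/2}YE^{-1/2}$ has at most five nonzero diagonals. Each commutator supplies a factor $O(\theta)$, so its entries in row $n$ are $O(\theta(n+1)+|\eta|\sqrt{n+1})$. Therefore
\[
E^{-1/2}YE^{-1/2}\le C_1\big[\theta(\hat n+1)+|\eta|^2/\theta\big],
\]
with $C_1$ independent of $\theta$ and $\eta$. We choose $\theta=e^{-C_1t}$, which cancels the terms in $\hat n$. Initially $\Tr E\sigma=1$, and $E\ge1$ at all times. Gronwall's inequality gives
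\[
\Tr\rho_+(T)\le C\exp\int_0^T\big(4\operatorname{Re}\bar\eta\alpha+C|\eta|^2\big).
\]
The same bound holds for $\rho_-$ with $(-\eta,\alpha')$ in place of $(\eta,\alpha)$. We insert both bounds in Eq.~\eqref{cs} and take $\eta=-\epsilon(\alpha-\alpha')$ with a small fixed $\epsilon$. The result is
\begin{equation}
\|\Phi(\ket m\!\bra{m'})\|_1\le Ce^{-cND^2},\qquad D^2=\int_0^T|m_\perp(t)-m'_\perp(t)|^2dt,
\end{equation}
where $m_\perp=(m_x,m_y)$.

\emph{Step 3: $D\ge c\delta$.} The transverse part of Eq.~\eqref{mf} is
\[
\dot m_\perp=2\Gamma(-m_y,m_x)+m_z\,b(m_\perp),\qquad b=(\gamma m_x,\ 4gm_x+\gamma m_y-2h).
\]
Suppose that $b$ vanishes along a trajectory. Then $m_x\equiv0$ and $m_y\equiv2h/\gamma$, and $\dot m_x=0$ gives $h\Gamma\equiv0$. So $h=0$ and the trajectory is a pole.

Two distinct trajectories with the same $m_\perp(t)$ have different $m_z(t)$, which forces $b\equiv0$. Hence $D$ vanishes exactly on $\Sigma$. A nonzero linearized solution with no transverse part would force both $b\equiv0$ and $m_z\equiv0$, which is impossible. Hence $m\mapsto m_\perp(\cdot)\in L^2(0,T)$ is an immersion.

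For $h=0$, the linearizations at the two poles differ by twice the invertible linear map $b$. They have no common nonzero solution, so the two tangent planes at the double point meet only in zero. Thus $D\ge c\delta$ near $\Sigma$, and by compactness everywhere.
\end{proof}

\subsection{Matrices as functions on the sphere}

On matrices, define $R_aX=i[S_a,X]$ and $\cM_aX=\{S_a,X\}/N$. Left and right multiplication by $S_a$ are then $(N\cM_a\mp iR_a)/2$. Substituting them in the adjoint Liouvillian gives
\begin{equation}\label{gen}
\cL_t^*=\sum_aB_a(\cM,t)R_a+\frac\gamma N(R_x^2+R_y^2).
\end{equation}
Here $R_a$ is anti-Hermitian, $\cM_a$ is Hermitian with norm at most $1$, and $[R_a,\cM_b]$ is zero or $\pm\cM_c$. The Hermitian part of Eq.~\eqref{gen} is therefore bounded above uniformly in $N$. So all propagators within one period have norm at most $C$.

We use the Stratonovich--Weyl correspondence~\cite{VG}. Let $\Lambda$ multiply spherical harmonics of degree $\ell$ by $\ell$, and let $\Pi$ project onto the degrees $\ell\le N$. The map $QX(m)=\braket{m|X|m}$ is a rotation-equivariant bijection from matrices onto the range of $\Pi$. By Schur's lemma, it is $\beta(\Lambda)$ times a unitary map, where $\beta>0$. We normalize the Hilbert--Schmidt norm so that $\beta(0)=1$, and we identify matrices with functions through this unitary map. The two meanings of $R_a$ then agree.

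The one-spin identity and the Leibniz rule give
\[
Q\cM_aX=m_aQX+N^{-1}\nabla m_a\cdot\nabla QX .
\]
Compared with multiplication by $m_a$, this carries the factor $(N-\ell)/N$ on the transition $\ell\to\ell+1$, and $(N+\ell+2)/N$ on its reverse. Since $\cM_a$ is Hermitian, $\beta(\ell+1)^2/\beta(\ell)^2=(N-\ell)/(N+\ell+2)$, and
\begin{equation}\label{M}
\cM_a=s(\Lambda)m_a^++m_a^-s(\Lambda),\qquad s(\ell)=\frac{\sqrt{(N+1)^2-\ell^2}}{N}.
\end{equation}
Here $m_a^\pm=\frac12(m_a\pm[\Lambda,m_a])\in\Psi^0$ are the raising and lowering parts of $m_a$. In particular, $J_a$ corresponds to the function $\sqrt{1+2/N}\,m_a$.

For $h=0$, let $P_\pm$ project onto the span of the $\ket M\!\bra{M'}$ with $\pm(M-M')\ge N/2$, and put $P=P_++P_-$. For $h\ne0$, put $P=0$. The projection $P$ commutes with $\Lambda$, and $\Lambda\ge N/2$ on its range. We also identify $\ket{N/2-j}\!\bra{-N/2+k}$, suitably normalized, with the vector $\ket{j,k}$ of a two-mode Fock space $\cF$. Then $P_+=\mathbf 1(j+k\le N/2)$.

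\begin{lemma}\label{lem:loc}
Let $\ell_0=N^{0.55}$. Then $\|\Phi(1-P)\mathbf 1(\Lambda\ge\ell_0)\|=O(N^{-\infty})$. For $h=0$ and $R\geq1$,
\[
\limsup_{N\to\infty}\|\Phi P_+\mathbf 1(j+k\ge R)\|\le CR^{-1/2}.
\]
\end{lemma}

\begin{proof}
Every matrix has the expansion $X=(N+1)^2\iint\braket{m|X|m'}\ket m\!\bra{m'}$. For an orthogonal projection $E$ on the space of matrices, Lemma~\ref{lem:dec} then gives
\begin{equation}\label{int}
\|\Phi E\|\le CN^2\iint\|E(\ket m\!\bra{m'})\|_2\,e^{-cN\delta^2},
\end{equation}
where $\|X\|_2^2=\Tr X^\dagger X$. The region $\delta>N^{-0.47}$ contributes $O(N^{-\infty})$.

In the rest of the neighborhood of the diagonal, write $R_aX=i\sqrt N[s_a,X]$, with $s_a$ centered at $m$. A product of $q$ factors $s_a$ applied to $\ket m$ or $\ket{m'}$ has norm at most $C_q(1+\sqrt N|m-m'|)^q$. Since $\Lambda(\Lambda+1)=-\sum_aR_a^2$, we get $\|\Lambda^q(\ket m\!\bra{m'})\|_2\le C_qN^{0.53q}$. So the part with $\Lambda\ge\ell_0$ is $O(N^{-\infty})$ there.

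In the vector $\ket m\!\bra{m'}$, the labels $j$ and $k$ are independent binomial variables with means $N(1-m_z)/2$ and $N(1+m_z')/2$. By Hoeffding's inequality, its $(1-P)$ part is exponentially small near the two pole pairs. This proves the first claim.

For the same reason, its $P_+$ part is exponentially small near the diagonal and near $(-e_z,e_z)$. Near $(e_z,-e_z)$, Markov's inequality bounds the part with $j+k\ge R$ by $C(N\delta^2/R)^{1/2}$. The four-dimensional Gaussian integral \eqref{int} gives the second claim.
\end{proof}

\section{Floquet Liouvillian spectrum}
\label{sec:spec}

\subsection{The thermodynamic limit}

The coherences between the poles are described by the linear equation
\begin{equation}\label{A}
\dot v=\begin{pmatrix}
w-2ig&0&2ig&0\\
-2\gamma&w+2ig&0&-2ig\\
-2ig&0&-w+2ig&2\gamma\\
0&2ig&0&-w-2ig
\end{pmatrix}v,\qquad w=\gamma-2i\Gamma(t).
\end{equation}
Appendix~\ref{app:cat} shows that exactly two of its Floquet multipliers, $\mu_1$ and $\mu_2$, lie inside the unit circle. We define the \emph{cat multipliers}
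\begin{equation}\label{cat}
\zeta_{jk}=e^{-2i(N+1)\Gamma_0T}\sqrt{\mu_1\mu_2}\;\mu_1^j\mu_2^k,\qquad j,k\ge0 .
\end{equation}
The sign of the root is fixed in the same appendix and does not depend on $N$. The moduli $|\zeta_{jk}|$ are independent of $N$ and at most $e^{-\gamma T}$.

\begin{theorem}\label{thm:spec}
Let $f$ be structurally stable. Let $\mathcal Z_N$ be the list of its Ruelle--Pollicott resonances, enlarged for $h=0$ by all $\zeta_{jk}$ and $\bar\zeta_{jk}$. Suppose that $r>0$ is not the modulus of an element of $\mathcal Z_N$. For large $N$, the multipliers of $\Phi$ in $|z|>r$ can be paired one to one with the elements of $\mathcal Z_N$ in $|z|>r$, counting multiplicities. The distance within each pair tends to zero.
\end{theorem}

We treat the ranges of $1-P$ and $P$ separately.

\begin{lemma}\label{lem:low}
There are operators $A_N$ on $\cH$, with $\|A_N\|\le1+o(1)$ and $A_N\to1$ strongly, such that
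\[
(1-P)\Phi^*\Pi=A_N\cT+O(N^{-\infty}),\qquad (1-P)\Phi^*P=O(N^{-\infty}).
\]
The error bounds hold between any two Sobolev spaces.
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth even function with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ beyond $2$. Put $\ell_1=N^{0.6}$. Define $\tilde\cM_a$ by Eq.~\eqref{M}, with $s$ replaced by $\tilde s=1+\chi(\ell/\ell_1)(s-1)$. Consider the finite-rank operator
\begin{equation}
K=\sum_a\big[B_a(\tilde\cM,t)-B_a(m,t)\big]R_a+\frac\gamma N\chi(\Lambda/\ell_1)(R_x^2+R_y^2).
\end{equation}
It is the quantum correction in Eq.~\eqref{gen}, cut off at degree $\ell_1$.

A bounded set of symbols $\varphi$ of order $\sigma$ on the real line gives a bounded set of operators $\varphi(\Lambda)$ in $\Psi^\sigma$~\cite{Taylor}. We have $s-1=O(N^{-1}+\ell^2N^{-2})$, with the corresponding bounds on derivatives. So $\tilde s-1$ is $O(N^{-1/5})$ as a symbol of order $-1$, and the first term of $K$ is $O(N^{-1/5})$ in $\Psi^0$. The second term is nonpositive, and it is $O(\ell_1^{3/2}/N)$ in $\Psi^{1/2}$. With $\epsilon=N^{-1/10}$, we conclude that
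\begin{equation}\label{K}
K=O(\epsilon)\text{ in }\Psi^{1/2},\qquad \operatorname{Re}K\le C\epsilon\text{ on }L^2 .
\end{equation}

Both statements also hold for $K_t=\cT_tK\cT_t^{-1}$. The first follows from the invariance of $\Psi^{1/2}$ under diffeomorphisms. For the second, $\cT_t$ is a unitary operator times a smooth positive function, and the commutator of this function with $K$ has norm $O(\epsilon)$. Lemma~\ref{lem:space}(b) now gives $\operatorname{Re}K_t\le C\epsilon$ on $\cH$. The same holds on each Sobolev space, with a power of $1+\Lambda$ in place of $W$.

Let $\dot D_t=D_tK_t$ with $D_0=1$. On each of these spaces $\|D_t\|\le e^{C\epsilon t}$. For smooth $u$ we have $(D_T-1)u=\int_0^TD_tK_tu\,dt=O(\epsilon)$, so $D_T\to1$ strongly. Put $\chi_0=\chi(\Lambda/\ell_0)$. Since $1-\chi_0=O(\ell_0^{-1/2})$ in $\Psi^{1/2}$, the operator $\chi_0$ also has norm at most $1+o(1)$ on $\cH$ and tends strongly to $1$. We set $A_N=\chi_0D_T$.

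It remains to compare $\Phi^*$ with $\tilde\Phi_t=D_t\cT_t$, which solves $\partial_t\tilde\Phi_t=\tilde\Phi_t(V_t+K)$. Because $\tilde\Phi_t$ is uniformly bounded on $H^{-q}$,
\begin{equation}\label{sep}
\|\chi_0\tilde\Phi_t\mathbf 1(\Lambda\ge\ell_1-1)\|_{H^{-q_0}\to L^2}\le C_q\,\ell_0^{\,q}\,\ell_1^{\,q_0-q}
\end{equation}
for all $q\ge q_0\ge0$. The left side is thus $O(N^{-\infty})$. Let $\Phi^*_{t,T}$ be the Heisenberg propagator between $t$ and $T$. Duhamel's formula reads
\[
\chi_0(\tilde\Phi_T-\Phi^*)\Pi=\int_0^T\chi_0\tilde\Phi_t\,(V_t+K-\cL_t^*)\,\Phi^*_{t,T}\Pi\,dt .
\]
On degrees at most $N$, the middle factor has norm $O(N)$, and its range lies in $\Lambda\ge\ell_1-1$. By Eq.~\eqref{sep}, the integral is $O(N^{-\infty})$, and so are $\chi_0\tilde\Phi_T(1-\Pi)$ and $\chi_0\tilde\Phi_TP$.

Finally, the adjoint of Lemma~\ref{lem:loc} gives $(1-P-\chi_0)\Phi^*=O(N^{-\infty})$. On degrees at most $N$, a change of Sobolev norm costs only a power of $N$.
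\end{proof}

\begin{lemma}\label{lem:cat}
For $h=0$, the operator $e^{2iN\Gamma_0T}\Phi P_+$ converges in norm to a compact operator $U$ on $\cF$, with $\|U\|\le e^{-\gamma T}$. The nonzero eigenvalues of $e^{-2iN\Gamma_0T}U$, with multiplicities, are the $\zeta_{jk}$.
\end{lemma}

This lemma is proved in Appendix~\ref{app:cat}. On $\cF$ we have $P_+\to1$ and $P_-\to0$ strongly. Since $U$ is compact, $P_+\Phi P_+=e^{-2iN\Gamma_0T}U+o(1)$ and $P_-\Phi P_+=o(1)$ in norm. The identity $\Phi(X^\dagger)=\Phi(X)^\dagger$ gives the complex conjugate statements for the range of $P_-$, which we embed in a second copy of $\cF$.

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
The spectrum of $\Phi$ is symmetric under complex conjugation, so we may study $\Phi^*$. Take $\cH$ and $k$ from Lemma~\ref{lem:space}, with $r/2$ in place of $r$. Define maps between the matrices and $\cH\oplus(\cF\oplus\cF)$ by
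\[
\pi X=\big((1-P)\Phi^*X,\ N^{-k-1}P\Phi^*X\big),\qquad \iota(u,\psi)=\Pi u+N^{k+1}P\psi .
\]
For $h\ne0$ the Fock spaces are omitted. Since $\iota\pi=\Phi^*$, the operator $\cB_N=\pi\iota$ has the same nonzero eigenvalues as $\Phi^*$, with the same multiplicities.

The upper right block of $\cB_N$ is $O(N^{-\infty})$ by Lemma~\ref{lem:low}. The lower left block is $O(1/N)$, because $\Pi:\cH\to L^2$ has norm $O(N^k)$. Therefore
\begin{equation}\label{block}
\cB_N=A_N\cT\ \oplus\ e^{2iN\Gamma_0T}U^*\ \oplus\ e^{-2iN\Gamma_0T}\bar U^*+o(1)
\end{equation}
in norm.

It suffices to prove the theorem along subsequences on which $e^{2iN\Gamma_0T}$ converges. Along such a subsequence, $\cB_N=\cB_N^0+F$. Here $F$ is a fixed finite-rank operator, $\|\cB_N^0\|\le r/2$ for large $N$, and $\cB_N^0$ converges strongly. We have used that $A_N-1$ times a finite-rank operator tends to zero in norm.

The rest is the argument familiar from the stability of resonances under classical noise~\cite{FRS,DZ}. For $|z|>r/2$,
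\begin{equation}\label{res}
z-\cB_N=(z-\cB_N^0)\big[1-(z-\cB_N^0)^{-1}F\big].
\end{equation}
By the Neumann series, $(z-\cB_N^0)^{-1}F$ converges in trace norm, uniformly on $|z|\ge r$. The determinant of the bracket therefore converges uniformly there. Its zeros are the eigenvalues of $\cB_N$, with algebraic multiplicity. The zeros of its limit are the eigenvalues of the strong limit of Eq.~\eqref{block}. Hurwitz's theorem completes the proof.
\end{proof}

\subsection{The gap and the periodic response}

For a smooth probability density $v$, put $\rho_v=\int v(m)\ket m\!\bra m$. For a polynomial $u$, let $\hat u$ be the corresponding matrix.

\begin{theorem}\label{thm:gap}
Let $f$ be structurally stable. Then $\Delta_\infty=\lim_N\Delta_N$ exists in $[0,\infty]$, and exactly $p$ multipliers approach the unit circle. Thus $\Delta_\infty>0$ if and only if $p=1$.

Let $p=1$, with SRB measure $\nu$, and let $0<\Delta<\Delta_\infty$. Then for large $N$, all states $\rho$ and all $n\ge0$,
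\begin{equation}\label{mix}
\|\Phi^n\rho-\rho_N\|_1\le N^Ce^{-\Delta nT}.
\end{equation}
Moreover, $\Tr(\hat u\rho_N)\to\nu(u)$ and
\begin{equation}\label{unif}
\lim_{N\to\infty}\ \sup_{n\ge0}\Big|\Tr(\hat u\,\Phi^n\rho_v)-\int v\,(u\circ f^n)\Big|=0 .
\end{equation}
\end{theorem}

\begin{proof}
The first part follows from Theorem~\ref{thm:spec}, the count of resonances after Lemma~\ref{lem:space}, and $|\zeta_{jk}|\le e^{-\gamma T}$.

Let $p=1$ and $r=e^{-\Delta T}$. For large $N$, the only eigenvalue of $\cB_N$ in $|z|\ge r$ is the simple eigenvalue $1$. By Eq.~\eqref{res}, the resolvent is bounded on $|z|=r$ uniformly in $N$. Cauchy's formula gives $\|\cB_N^n-\cB_N^\infty\|\le Cr^n$, where $\cB_N^\infty$ is the eigenprojection at $1$. Now $(\Phi^*)^n=\iota\cB_N^{n-1}\pi$, and the norms of $\iota$ and $\pi$ grow at most polynomially. This proves Eq.~\eqref{mix}.

Next, put $v_N=\beta(\Lambda)\Pi v$. Then
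\[
a_N(n):=\Tr(\hat u\,\Phi^n\rho_v)=\int v_N\ \iota\cB_N^n(u,0).
\]
Since $\beta\le1$ and $\beta(\ell)\to1$ for each $\ell$, we have $v_N\to v$ in $C^\infty$ and $Pv_N=O(N^{-\infty})$. So the functional $\int v_N\,\iota(\cdot)$ converges in norm to the pairing of $v$ with the first component. It follows that $|a_N(n)-\Tr(\hat u\rho_N)|\le Cr^n$ uniformly in $N$. By Eq.~\eqref{block}, $a_N(n)\to\int v\,(u\circ f^n)$ for each fixed $n$. These two facts and Eq.~\eqref{srb} give the remaining claims.
\end{proof}

\begin{corollary}[Gapped chaos]\label{cor:chaos}
For the open set of drives in Theorem~\ref{thm:plykin}, almost every semiclassical trajectory has a positive Lyapunov exponent, and
\[
\inf_{N\ge2}\Delta_N>0,\qquad 0<\Delta_\infty<\infty .
\]
Every state approaches the periodic state within $O(\ln N)$ periods. The stroboscopic magnetization of that state converges to the time average along almost every semiclassical trajectory.
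\end{corollary}

\begin{proof}
Everything except $\Delta_\infty<\infty$ follows from Proposition~\ref{prop:finite} and Theorems~\ref{thm:plykin} and~\ref{thm:gap}. Let $u\ge0$ be a bump function around a source $m_0$. Then $\nu(u)=0$, while $\int u\,(u\circ f^n)\ge c\,[\det Df(m_0)]^{-n}$. Hence $\Delta_\infty\le T^{-1}\ln\det Df(m_0)$.
\end{proof}

The hypothesis can also be verified in two regimes of the sinusoidal model of Ref.~\cite{Ni}.

\begin{corollary}\label{cor:sin}
Let $h=0$.

(a) If $\gamma>2|g|$, then for every drive, of any amplitude,
\[
\Delta_\infty=\gamma-\kappa\ge\gamma-2|g|.
\]
Here $\kappa\ge0$ is the largest real part of a Floquet exponent of $\dot x=-2\Gamma y$, $\dot y=(2\Gamma-4g)x$.

(b) If $g=\gamma=1$ and $\Gamma=1+A\sin\omega_0t$ with $|A|$ sufficiently small, then $p=2$ and $\Delta_N\to0$.
\end{corollary}

\begin{proof}
(a) Equation~\eqref{mf} gives $\dot m_z\le-(\gamma-2|g|)|m_\perp|^2$. So the north pole is a hyperbolic source, the south pole is a hyperbolic sink, and every other orbit runs from the first to the second. Thus $f$ is structurally stable with $p=1$. The contraction rate at the sink is $\gamma-\kappa$, and the same inequality shows that $\kappa\le2|g|$.

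For any $\epsilon>0$, the points that stay close to the source for $j$ periods have area $O(e^{-(2\gamma-\epsilon)jT})$. Summing over the exit time $j$, we find
\[
\int|u\circ f^n-u(-e_z)|=O\big(e^{-(\gamma-\kappa-\epsilon)nT}\big).
\]
So no resonance other than $1$ has modulus above $e^{-(\gamma-\kappa)T}$. This modulus is attained. Indeed, by Lemma~\ref{lem:space}(c), the derivative at the sink along an eigenvector of $Df$ is a continuous left eigenvector of $\cT$. The cat multipliers are no larger, since $\kappa\ge0$.

(b) Appendix~\ref{app:flow} shows that $f$ is structurally stable with $p=2$ at $A=0$. This persists for small $A$.
\end{proof}

Part (b) contrasts with the nonzero gap extrapolated in Ref.~\cite{Ni} at $A=0.1$. Our bound on $A$ is not explicit. However, the two attracting orbits reported there at $A=0.1$ would also force the gap to close, provided that $f$ is structurally stable.

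\section{Conclusions}
\label{sec:con}

For structurally stable semiclassical dynamics, we have found every Floquet Liouvillian mode whose decay rate stays finite as $N\to\infty$. These modes are the classical resonances and, at $h=0$, the cat modes \eqref{cat}. The latter are absent from the evolution of classical densities on the Bloch sphere.

The gap is open exactly when there is a single mixing attractor, and this attractor can be chaotic. A periodic quantum response is then no sign that the semiclassical approach has failed. By Eq.~\eqref{unif}, an ensemble of chaotic trajectories reproduces it for all times.

Our chaotic examples use a static longitudinal field and a designed waveform. They therefore lack the $\mathbb Z_2$ symmetry that enters the definition of a time glass in Ref.~\cite{Haga}. We do not know whether the sinusoidal drive with $A=1$ in Ref.~\cite{Ni} is structurally stable, and we make no claim about its limiting gap.

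\appendix

\section{The space of observables}
\label{app:space}

We prove Lemma~\ref{lem:space}. The construction adapts that of Ref.~\cite{FRS} for Anosov maps; for Axiom A flows see Ref.~\cite{Meddane}. Let $F(x,\xi)=(f(x),(Df_x^{\mathsf T})^{-1}\xi)$ be the lift of $f$ to covectors.

By strong transversality, every tangent vector is the sum of one that decays under forward iteration and one that decays under backward iteration. A covector with a bounded $F$ orbit annihilates both, so it is zero. This observation is due to Ma\~n\'e~\cite{Mane}. By compactness, there is an $n_0$ with $\max_{|j|\le n_0}|F^j\xi|\ge2|\xi|$ for all $\xi$.

For $\xi\neq0$, put $j_0=0$ and let $j_{i+1}$ maximize $|F^j\xi|$ over $|j-j_i|\le n_0$. The norm at least doubles at each step. Hence $|j_{i+1}-j_{i-1}|>n_0$, and the sequence $j_i$ is monotone. It follows that for every sufficiently large $n$ and all $\xi$,
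\begin{equation}\label{qh}
\max(|F^n\xi|,|F^{-n}\xi|)\ge e|\xi| .
\end{equation}

Fix such an $n$, and put $\sigma=\ln(|F^n\xi|/|\xi|)$ and $\sigma'=\sigma\circ F^n$. Equation~\eqref{qh}, applied at $F^n\xi$, says that $\sigma'\ge1$ or $\sigma\le-1$. Let $\psi$ be smooth, odd and nondecreasing, with $\psi(\frac12)=\frac12$ and $\psi=1$ on $[1,\infty)$. For large $|\xi|$ define $G_0=\psi(\sigma)\ln|\xi|$. Then
\[
G_0\circ F^n-G_0=[\psi(\sigma')-\psi(\sigma)]\ln|\xi|+\psi(\sigma')\sigma .
\]
The bracket is nonnegative and the last term is bounded. In both cases, at least one of the two is $\frac12$ or more. So the function $G=\sum_{j=0}^{n-1}G_0\circ F^j$ satisfies $G\circ F-G\ge\frac12$ for large $|\xi|$.

For $\tau>0$, the function $e^{\tau G}$ is an elliptic symbol of variable order and of type $(\varrho,1-\varrho)$, for any $\varrho<1$. We use the calculus of such symbols from Appendix A of Ref.~\cite{FRS}. It provides an invertible quantization $W$, the composition and Egorov theorems, and the following bound. An operator of order zero is a compact operator plus one whose norm exceeds the upper limit of its symbol at infinity by as little as we wish.

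Put $\cH=W^{-1}L^2$. The embeddings and the density statements follow from ellipticity. The operator $W\cT W^{-1}\cT^{-1}$ has principal symbol $e^{\tau(G-G\circ F)}\le e^{-\tau/2}$ at large $|\xi|$. This gives (a) for large $\tau$. For (b), the operator $[W,Y]W^{-1}$ is $O(\epsilon)$ in the class of order $\frac12-(2\varrho-1)$, which is negative for $\varrho>\frac34$. For (c), take $n$ so large that $\sigma\ge1$ near each attracting fixed point. There $\cH$ coincides locally with $H^{\tau n}$, which embeds in $C^1$ for $\tau n>2$.

\section{Cat modes}
\label{app:cat}

We prove Lemma~\ref{lem:cat}. Let $a$ and $b$ lower the labels $j$ and $k$. In the basis $\ket{j,k}$, the operator $\cL_t+2iN\Gamma$ is banded, with entries $O(j+k+1)$. As $N\to\infty$, these entries converge to those of
\begin{equation}
\cG=2i\Gamma(a^\dagger a+b^\dagger b)+ig\big[(a+a^\dagger)^2-(b+b^\dagger)^2\big]+\gamma(2a^\dagger b-aa^\dagger-b^\dagger b).
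\end{equation}
The Hermitian part of $\cG$ is $-\gamma-\gamma(a-b)^\dagger(a-b)\le-\gamma$. We solve $\dot\psi=\cG\psi$ by a Floquet version of the method of positive Lagrangian planes~\cite{Sj}.

\emph{Multipliers.} Put $Z(v)=v_1a+v_2b+v_3a^\dagger+v_4b^\dagger$. Equation~\eqref{A} is the equation $\dot Z=[\cG,Z]$. For its solutions, $Z(v(t))$ commutes with $\partial_t-\cG$. The form $I=|v_1|^2+|v_2|^2-|v_3|^2-|v_4|^2$ obeys
\[
\dot I=2\gamma\big(|v_1-v_2|^2+|v_3-v_4|^2\big).
\]
If $\dot I$ vanishes on an interval, subtracting rows of Eq.~\eqref{A} gives
\[
(\gamma-2ig)v_1+2igv_3=0,\qquad -2igv_1+(\gamma+2ig)v_3=0 .
\]
The determinant is $\gamma^2$, so $v=0$. Thus $I$ strictly increases along nonzero solutions, and no multiplier has modulus one.

The form $I$ is negative on the stable subspace $E^-(t)$ and positive on the unstable subspace $E^+(t)$. Its signature is $(2,2)$, so both subspaces have dimension two. The commutator $[Z(v),Z(v')]$ is constant in time. It therefore vanishes on each subspace and pairs the two nondegenerately. Hence the multipliers on $E^+$ are $\mu_1^{-1}$ and $\mu_2^{-1}$.

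\emph{The leading mode.} By these properties, $E^+(t)$ is a graph $(v_3,v_4)^{\mathsf T}=-\Theta(t)(v_1,v_2)^{\mathsf T}$, where $\Theta$ is periodic and symmetric, with $\|\Theta\|<1$. The common kernel of the $Z(v)$, $v\in E^+(t)$, is spanned by the squeezed vacuum
\[
\Omega_t=\exp\big[\tfrac12\Theta_{11}a^{\dagger2}+\Theta_{12}a^\dagger b^\dagger+\tfrac12\Theta_{22}b^{\dagger2}\big]\ket{0,0}.
\]
The vector $(\partial_t-\cG)\Omega_t$ lies in the same kernel, so it equals $-\phi(t)\Omega_t$ for a scalar $\phi$. Its vacuum component gives $\phi=-\gamma+ig(\Theta_{11}-\Theta_{22})$. Thus $e^{\int_0^t\phi}\,\Omega_t$ is a solution.

In the coordinates $(v_1,v_2)$, the trace of Eq.~\eqref{A} on $E^+$ is $2w-2ig(\Theta_{11}-\Theta_{22})=-2\phi-4i\Gamma$. Liouville's formula gives
\begin{equation}\label{lead}
e^{\int_0^T\phi}=e^{-2i\Gamma_0T}\sqrt{\mu_1\mu_2},
\end{equation}
which also fixes the sign of the root.

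\emph{The limit operator.} Applying products of $Z(v(t))$ with $v\in E^-$ to this solution gives further solutions. At $t=0$ they span all polynomials in $a^\dagger,b^\dagger$ applied to $\Omega_0$, and this space is dense. Evolution over one period thus defines an operator $U$ with $\|U\|\le e^{-\gamma T}$. On the dense space, $U$ is the number \eqref{lead} times the direct sum of the symmetric powers of the monodromy on $E^-$.

The coefficients of these solutions decay exponentially in $j+k$. Their truncations to $j,k\le N$ therefore solve $\dot\psi=(\cL_t+2iN\Gamma)\psi$ up to a residual that tends to zero. Duhamel's formula and the uniform bound on the propagators give $e^{2iN\Gamma_0T}\Phi P_+\to U$ strongly. The second part of Lemma~\ref{lem:loc} upgrades this to norm convergence, so $U$ is compact.

The generalized eigenvectors found above span a dense space. Their images under any Riesz projection of $U$ therefore span its finite-dimensional range. So $U$ has no further nonzero eigenvalues and no additional multiplicity.

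\section{Undriven trajectories on the Bloch sphere}
\label{app:flow}

Let $g=\gamma=\Gamma=1$ and $h=0$. In terms of the azimuth $\varphi$ and $z=m_z$, Eq.~\eqref{mf} reads
\[
\dot\varphi=2+4z\cos^2\varphi,\qquad \dot z=-(1-z^2)(1+2\sin2\varphi).
\]
The north pole is a source with exponents $1\pm i\sqrt{12}$. The south pole is a saddle with exponents $1$ and $-3$. The only other fixed points are two hyperbolic sinks, at $\sin2\varphi=-\frac12$, $\cos2\varphi=\frac{\sqrt3}2$ and $z=2\sqrt3-4$.

Direct differentiation gives
\[
\frac{d}{dt}\Big[\ln(1-z)+\tfrac12\cos2\varphi\Big]=z+(1-z\sin4\varphi).
\]
So $\oint z\,dt<0$ on any closed orbit. The divergence is $2z$, and hence every closed orbit is hyperbolic and attracting. A cycle of saddle loops is also attracting, because the saddle has negative trace.

By the Poincar\'e--Bendixson theorem, every orbit then comes from the north pole, apart from the fixed points, the closed orbits and the two unstable separatrices. These exceptions are countable. A closed orbit or a saddle loop would bound an invariant disk that avoids the north pole and contains uncountably many orbits. So neither exists. The time-$T$ map is therefore Morse--Smale, and hence structurally stable, with $p=2$.

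\end{document}
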